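\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\fp}{\mathbb P_\Phi}
\newcommand{\fe}{\mathbb E_\Phi}
\newcommand{\ind}{\mathbf 1}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Foils and Components of the Minimal Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal spanning forest of a Poisson point process defines a
point-shift, which moves each point of a one-ended tree one step towards
infinity. It is first shown that, in every dimension $d\ge2$, all
invariant properties of the foils of this point-shift are properties of
its connected components. Hence the infinite foils are never markable,
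and consecutive foils have relative intensity one. In the plane the
foils are indistinguishable, and the dynamics forgets its initial
condition in total variation. It is then shown that indistinguishability
of the trees, conjectured for unimodular transitive graphs, fails for
unimodular random graphs, as does the dichotomy between one tree and
infinitely many. For every $k$ there is such a graph, of bounded degree,
whose minimal spanning forest has exactly $k$ trees, all one-ended and
pairwise distinguishable.
\end{abstract}

\tableofcontents

\section{Introduction}

A point-shift splits a point process into connected components, and each
component into foils, which play the role of generations. Baccelli and
Haji-Mirsadeghi \cite{BH} classify point-shifts by two criteria. The
first is the cardinality of components and foils, and mass transport
leaves only three possibilities for it. The second is whether the foils
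are \emph{markable}, that is, whether they can be numbered in a
translation invariant way. This depends on the model. The strongest form
of non-markability is \emph{indistinguishability}: no invariant property
separates one foil from another.

The present paper addresses this question for the minimal spanning
forest. Its ancestral lines have no preferred direction and no known
Markov or renewal structure. Their geometry is that of near-critical
percolation.

The main result is that, on the Poisson point process of $\R^d$, $d\ge2$,
two foils of the same component cannot be distinguished
(Theorem~\ref{main}). The proof needs no information on critical
percolation. It rests on the fact that every ancestral line meets
infinitely many places where a point can be doubled without any other
effect on the forest.

The second result concerns the trees themselves. Lyons, Peres and
Schramm \cite{LPS} conjecture that, on a unimodular transitive graph with
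i.i.d.\ edge labels, they are indistinguishable. They also ask, after
Newman, whether the number of trees must be one or infinite.
Theorem~\ref{counter} shows that both statements are false on unimodular
random graphs of bounded degree. In contrast, both hold in this
generality for the infinite clusters of Bernoulli percolation \cite{AL}.
The original conjecture is \emph{not} settled here, and neither is its
analogue for the Poisson point process with $d\ge3$. For the latter,
Theorem~\ref{main} shows that indistinguishability of the infinite
components and that of their foils are equivalent.

Indistinguishability goes back to Lyons and Schramm \cite{LS}. It was
proved for uniform spanning forests by Hutchcroft and Nachmias \cite{HN},
and for free spanning forests that differ from their wired versions by
Tim\'ar \cite{Ti}. The cardinality classification was extended to
unimodular networks in \cite{BHK}. The closest work is that of Baccelli
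and Khezeli \cite{BK}, who introduced indistinguishability of foils and
proved it for coalescing Markov trajectories and related models, such as
the strip point-shift. Their proofs go through the tail triviality of a
Markov ancestry chain. The Euclidean forest was introduced by Aldous and
Steele \cite{AS} and studied by Alexander \cite{A95,A96}. For the number
of trees on $\Z^d$ with $d\ge7$, see \cite{HD}.

Three ideas are borrowed. The reduction to tail properties and the use of
averages over cousins come from \cite{BK}. Changing the length of a path
by exchanging two local patterns is the device behind Kesten's ratio
limit theorem \cite{Ke}. Unimodular counterexamples built on a canopy
tree appear in the work of Angel and Hutchcroft \cite{AH}.

Section~\ref{sec:ps} recalls the setting and Section~\ref{sec:msf}
defines the minimal spanning point-shift. Section~\ref{sec:foil} contains
the main theorem, and Section~\ref{sec:stat} its statistical
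consequences. Section~\ref{sec:comp}, which can be read independently,
gives the counterexample. The appendix states the classical tools that
are used.

\section{Point Processes and Point-Shifts}
\label{sec:ps}

\subsection{Foils and Connected Components}

Throughout, $\Phi$ is a Poisson point process of unit intensity on
$\R^d$, $d\ge2$, identified with its support. Its Palm probability and
expectation are $\fp$ and $\fe$, and $\theta_x\phi=\phi-x$. A function
$f$ on configurations containing the origin is viewed as a mark of the
points, through $f(\phi,x)=f(\theta_x\phi)$. This is written $f(x)$ when
$\phi$ is understood. The function $f$ is \emph{local} if it depends only
on the configuration in a fixed ball.

A \emph{point-shift} is a measurable family of maps
$F=F_\phi:\phi\to\phi$ commuting with translations. Let
\[
D_n(x)=\{y:F^n(y)=x\},\qquad L_n(x)=\{y:F^n(y)=F^n(x)\},
\]
with cardinalities $d_n(x)$ and $l_n(x)$. These are almost surely finite,
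since $\fe[d_n(0)]=1$. The \emph{foil} of $x$ is
$L(x)=\bigcup_nL_n(x)$, and its \emph{ancestral line} is
$(F^n(x))_{n\ge0}$. The \emph{components} are those of the graph with
edges $\{x,F(x)\}$. By the cardinality classification of \cite{BH},
almost surely, a component is a one-ended tree if and only if all its
foils are infinite. It is then said to be of Class $\mathcal I/\mathcal I$.

\begin{defi}
A measurable mark $\tau$ with values in $\{0,1\}$ is a \emph{foil
property} if it is almost surely constant on each foil. It is a
\emph{component property} if, almost surely, $\tau(F(x))=\tau(x)$ for all
$x\in\Phi$. The foils are \emph{indistinguishable} if every foil property
is almost surely constant on $\Phi$.
\end{defi}

\subsection{Averages over Cousins}

For $f\in L^1(\fp)$, let
\[
A_nf(x)=\frac1{l_n(x)}\sum_{y\in L_n(x)}f(y).
\]
Let $\mathcal T_n$ be the $\sigma$-field of events whose indicator is
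almost surely constant on each set $L_n(x)$. These $\sigma$-fields
decrease to the $\sigma$-field $\mathcal T$ of foil properties.

\begin{lem}\label{average}
The averages $A_nf(0)$ converge to $\fe[f\mid\mathcal T]$, almost surely
and in $L^1(\fp)$. For each foil property $\tau$, there are bounded local
functions $f_j$ such that, almost surely,
\begin{equation}\label{recover}
\tau(x)=\lim_{j\to\infty}\lim_{n\to\infty}A_nf_j(x)
\quad\text{for all }x\in\Phi.
\end{equation}
\end{lem}

\begin{proof}
The kernel $\ind\{y\in L_n(x)\}/l_n(x)$ is symmetric. Hence the mass
transport principle gives $\fe[g\,A_nf]=\fe[f\,A_ng]$ for bounded $g$.
As $A_ng=g$ for $\mathcal T_n$-measurable $g$, one has
$A_nf=\fe[f\mid\mathcal T_n]$. The first claim is then the reverse
martingale theorem.

Choose bounded local $f_j$ with $\fe|f_j-\tau|\le2^{-j}$. Then
$\fe[f_j\mid\mathcal T]$ is within $2^{-j}$ of $\tau$ in $L^1$, so it
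converges to $\tau$ almost surely. This proves \eqref{recover} at the
origin under $\fp$, and hence at all points under $\p$.
\end{proof}

\section{The Minimal Spanning Point-Shift}
\label{sec:msf}

Let weights be given on the pairs of a countable set. The \emph{minimal
spanning forest} consists of the pairs $xy$ that are not joined by a
finite path all of whose steps have weight smaller than that of $xy$. For
a discrete set $\phi\subset\R^d$ weighted by Euclidean distances, it is
denoted by $M(\phi)$.

Almost surely, $M(\Phi)$ is a forest of bounded degree whose trees are
infinite and have one or two ends \cite{AS,A95}. For $d=2$ it is a single
one-ended tree \cite{A95,A96}. Two-ended trees are not expected to occur
in any dimension, but this is neither assumed nor proved below.

\begin{defi}
The \emph{minimal spanning point-shift} $F$ maps a point of a one-ended
tree of $M(\Phi)$ to its neighbor in the direction of the end. It fixes
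all other points.
\end{defi}

\begin{lem}\label{bounded}
Almost surely, each ancestral line has steps of bounded length.
\end{lem}

\begin{proof}
Let $x$ be in a one-ended tree. For some finite $r$, there is an infinite
self-avoiding path from $x$ in $\Phi$ with steps at most $r$, since the
critical radius of continuum percolation is finite. Grow a tree from $x$
by repeatedly adding the shortest pair with exactly one point in the
current tree. Each added pair has length at most $r$. It belongs to
$M(\Phi)$, being the shortest pair across a cut. The result is an
infinite subtree of $M(\Phi)$ containing $x$. It contains a ray from $x$,
which can only be the ancestral line.
\end{proof}

\section{Foil Properties}
\label{sec:foil}

\subsection{Statement}

\begin{thm}\label{main}
For all $d\ge2$, every foil property of the minimal spanning point-shift
on the Poisson point process of $\R^d$ is a component property.
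\end{thm}

\begin{cor}
Almost surely, no flow-adapted subset of $\Phi$ meets a component of
Class $\mathcal I/\mathcal I$ in a non-empty proper union of foils. In
particular, the foils of these components are not markable, and they are
ordered like $\Z$.
\end{cor}

\begin{proof}
If $S$ is a flow-adapted subset, given as a function of $\Phi$, then
$\ind\{L(x)\subset S\}$ is a foil property. Apply this to the foil with a
given number in an invariant enumeration, and to the union of the
youngest foils of the components.
\end{proof}

\begin{cor}\label{plane}
For $d=2$, the foils are indistinguishable, and $\mathcal T$ is trivial
under $\fp$.
\end{cor}

\begin{proof}
There is a single component, and $\Phi$ is ergodic.
\end{proof}

The proof of the theorem is preceded by three preliminary results,
Proposition~\ref{meet} and Lemmas~\ref{contract} and~\ref{twin}.

\subsection{Rigid Cells}

Fix $\rho\ge4$, $L>\rho+3$ and $\delta>0$ with
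$\kappa:=\delta\sqrt d<1/10$. A \emph{cell} is a cube
$Q=\delta(z+[0,1)^d)$ with $z\in\Z^d$. Its center is denoted by $q$, and
\[
\psi_Q=(\Phi\cap B(q,L))\setminus Q.
\]

\begin{defi}\label{rigid}
The cell $Q$ is \emph{rigid} if the following conditions hold.
\begin{enumerate}
\item[(a)] The set $\psi_Q$ has no point in $B(q,100\kappa)$.
\item[(b)] For each $w\in\R^d$ with $|w-q|\ge\rho+1$, some $v\in\psi_Q$
satisfies
\[
\max(|v-q|,|v-w|)<|w-q|-4\kappa.
\]
\item[(c)] For each $w\in\psi_Q$ with $s:=|w-q|<\rho+1$, the set
$\psi_Q\cup\{q\}$ contains either
\begin{itemize}
\item a path from $q$ to $w$ with all steps shorter than $s-4\kappa$, or
\item a subset $S$ of $B(q,L-\rho-2)$ which separates $q$ from $w$, and
such that all other pairs of $\psi_Q\cup\{q\}$ with exactly one point in
$S$ are longer than $s+4\kappa$.
\end{itemize}
\end{enumerate}
\end{defi}

In words, every pair at $q$ is kept out of the forest by a path, or
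forced into it by a cut, with some margin. Rigidity does not depend on
$\Phi\cap Q$.

It is easy to make a given cell rigid with high probability. This is not
enough, since an ancestral line has zero density and could avoid such
cells. The next result says that no path can do so.

\begin{prop}\label{meet}
For each $r>0$, one can choose $\rho$, $L$ and $\delta$ such that the
following holds almost surely. Every infinite self-avoiding path in
$\Phi$ with steps at most $r$ meets infinitely many rigid cells
containing exactly one point of $\Phi$.
\end{prop}

\begin{proof}
The proof uses two scales. The first disposes of pairs of nearly critical
length, and the second of all the others. At both scales, cubes of a grid
are adjacent if their closures meet.

Call a pair $uw$ of length $s$ \emph{$L$-decided} if one of the following
holds: a path in $B(u,L-1)$ with steps shorter than $s$ joins $u$ to $w$;
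or the set of points reachable by such steps from one of $u,w$ is
contained in $B(u,L-\rho-3)$. Let $\pi_L(s)$ be the probability that the
pair $\{0,se_1\}$ is not $L$-decided in $\Phi\cup\{0,se_1\}$.

When this pair is undecided, both of its points are the origin of a path,
with steps shorter than $s$, going to distance $L-\rho-3$. Moreover, the
two paths are not connected in $B(0,L-1)$. For large $L$ they give two
distinct clusters of $\Phi$, with diameters of order $L$, in the centered
cube of side $L/\sqrt d$. By Lemma~\ref{perc}, for fixed $\rho$,
\begin{equation}\label{decay}
L^d\pi_L(s)\longrightarrow0\qquad\text{for all }s\ne r_c,
\end{equation}
as $L\to\infty$ through the integers.

\emph{First scale.} Let $E\subset(0,\rho+2)$ be a Borel set. Call a cube
of the grid of side $\rho$ \emph{tame} if each point $u$ of $\Phi$ in it
satisfies:
\begin{itemize}
\item every ball of radius $\rho/4$ inside $B(u,\rho)$ meets $\Phi$;
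\item no $w\in\Phi$ has $|u-w|\in E$.
\end{itemize}
The range of dependence, counted in cubes, does not depend on $\rho$. The
first condition fails in a given cube with probability at most
$C\rho^de^{-c\rho^d}$. For fixed $\rho$, the probability that the second
fails tends to $0$ with the Lebesgue measure of $E$. By Egorov's theorem,
$E$ can have arbitrarily small measure while \eqref{decay} holds
uniformly on $(0,\rho+2)\setminus E$. Fix $\rho\ge\max(r,4)$ large, and
then such a set $E$ of small measure, so that Lemma~\ref{peierls} applies
to the cubes that are not tame.

\emph{Second scale.} For a cube $\Lambda$ of the grid of side $L$, let
$j\Lambda$ be the concentric cube of side $jL$. Call $\Lambda$
\emph{good} if:
\begin{enumerate}
\item[(i)] no connected set of non-tame cubes, all meeting $3\Lambda$,
has diameter at least $L/2$;
\item[(ii)] each pair $uw$ with $u\in3\Lambda$ and
$|u-w|\in(0,\rho+2)\setminus E$ is $L$-decided;
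\item[(iii)] the distances between points of $\Phi\cap7\Lambda$ exceed
$200\kappa$ and differ pairwise by more than $200\kappa$.
\end{enumerate}
The probability of (i) tends to $1$ as $L\to\infty$, by the first scale.
By the Mecke formula, the expected number of pairs violating (ii) is at
most
\[
CL^d\int_{(0,\rho+2)\setminus E}\pi_L(s)\,s^{d-1}\,ds,
\]
which tends to $0$. For fixed $L$, the probability of (iii) tends to $1$
as $\delta\to0$. The range of dependence, counted in cubes, is again
bounded. So $L$ and then $\delta$ can be chosen such that, by
Lemma~\ref{peierls}, the cubes that are not good form only finite
connected sets.

A path as in the statement is unbounded, so it visits infinitely many
good cubes $\Lambda$. After each visit it has to leave $3\Lambda$. By
(i), it contains a point $u\in3\Lambda$ lying in a tame cube. It remains
to check that the cell $Q$ of $u$ is rigid and contains no other point.

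The last fact and (a) follow from (iii). Note next that replacing $u$ by
$q$ changes distances by at most $\kappa/2$. For $w$ as in (b), take a
point $v$ in the ball of radius $\rho/4$ centered at
$u+\frac\rho2\frac{w-u}{|w-u|}$. Both $|v-u|$ and $|v-w|$ are at most
$|w-u|-\rho/4$, which gives (b). For $w$ as in (c), the pair $uw$ is
$L$-decided, by tameness and (ii). If $u$ and $w$ are joined by shorter
steps in $B(u,L-1)$, this provides the path. Otherwise the bounded
reachable set separates them, and provides the set $S$. In both cases the
margin comes from (iii).
\end{proof}

\subsection{Doubling Points}

Let $\mathcal Q$ be a deterministic family of cells with mutual distances
larger than $2L$. Call $Q\in\mathcal Q$ \emph{active} if it is rigid and
contains one or two points. Let $\mathcal G$ be the $\sigma$-field
generated by the set of active cells and by the points outside them. Let
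$\bar\Phi$ be obtained from $\Phi$ by replacing the content of each
active cell by its center. It is $\mathcal G$-measurable.

Which cells of $\mathcal Q$ are rigid is determined by the points outside
$\bigcup\mathcal Q$. Hence, given $\mathcal G$, the contents $\xi_Q$ of
the active cells are independent. Each is a Poisson process on $Q$
conditioned to have one or two points.

\begin{lem}\label{contract}
Almost surely, $M(\Phi)$ is obtained from $M(\bar\Phi)$ as follows. The
center $q$ of each active cell is replaced by the points of $\xi_Q$,
joined by an edge if there are two. Each edge $qw$ is replaced by the
edge from $w$ to the nearest point of $\xi_Q$.
\end{lem}

\begin{proof}
Call a pair of $\bar\Phi$ \emph{central} if it contains the center of an
active cell. Call a weight function $\ell$ \emph{admissible} if it equals
the Euclidean length $|\cdot|$ on non-central pairs, and is within
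$\kappa$ of it on central pairs. It is first shown that all admissible
weights give the same forest.

By Definition~\ref{rigid}, a central pair $f$ is of one of two kinds. In
the first, its points are joined by a path with steps shorter than
$|f|-4\kappa$. In the second, it crosses a cut whose other pairs are all
longer than $|f|+4\kappa$. (Pairs from $S$ to the outside of $B(q,L)$
have length at least $\rho+2$.) For every admissible weight, pairs of the
first kind are outside the forest and those of the second kind are in it.

Now let $e$ be a non-central pair and let $\ell_1,\ell_2$ be admissible.
Assume that the points of $e$ are joined by a simple path with
$\ell_1$-weights smaller than $|e|$. Let $f$ be a central step of this
path. If $f$ is of the first kind, replace it by the corresponding path.
The new steps have $\ell_2$-weights smaller than
$|f|-3\kappa\le\ell_1(f)<|e|$. If $f$ is of the second kind, the cycle
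formed by the original path and $e$ crosses the cut at another pair $f'$.
Then
\[
\ell_2(f)\le|f|+\kappa<|f'|-3\kappa\le\ell_1(f')\le|e|.
\]
So the points of $e$ are also joined by a path with $\ell_2$-weights
smaller than $|e|$. By symmetry, the two forests are equal.

Apply this to the weight which measures distances from $\xi_Q$ instead of
$q$. It is admissible. By (a), the pair inside a doubly occupied active
cell is shorter than every other pair meeting that cell. It therefore
belongs to $M(\Phi)$. It can also be added to any path through the cell
without increasing the longest step. Hence contracting these pairs, and
keeping the shortest of parallel pairs, turns $M(\Phi)$ into the forest
of this weight, which is $M(\bar\Phi)$.
\end{proof}

By (b), no edge of $M(\bar\Phi)$ joins two centers. Let $w$ and $w'$ be
distinct neighbors of a center $q$ in $M(\bar\Phi)$. Say that $\xi_Q$
\emph{stretches} the path $wqw'$ if the points of $\xi_Q$ nearest to $w$
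and to $w'$ are different. This path then has three edges in $M(\Phi)$
instead of two.

\begin{lem}\label{twin}
Given $\mathcal G$, the probability that $\xi_Q$ is a single point, and
the probability that it stretches $wqw'$, are both at least a constant
$c_0(d,\delta)>0$.
\end{lem}

\begin{proof}
Only the second bound needs proof. Let $e$ and $e'$ be the unit vectors
from $q$ towards $w$ and $w'$. Adjacent edges of a Euclidean minimal
spanning forest make an angle of at least $\pi/3$. So the unit vector
$\nu=(e-e')/|e-e'|$ satisfies $\nu\cdot e\ge1/2$ and
$\nu\cdot e'\le-1/2$. With probability bounded below,
$\xi_Q=\{z,z'\}$, where $z$ and $z'$ are within $\delta/40$ of
$q+\delta\nu/4$ and $q-\delta\nu/4$ respectively. In that case, by (a),
\[
|z'-w|^2-|z-w|^2\ \ge\ 2|w-q|\Big(\frac\delta4-\frac\delta{20}\Big)-\delta^2>0.
\]
Thus $z$ is the point nearest to $w$. In the same way, $z'$ is the point
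nearest to $w'$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau$ be a foil property. Call a configuration \emph{regular} if
$\tau$ is constant on its foils, the foils of its one-ended trees are
infinite, and \eqref{recover} holds. Almost all configurations are
regular.

Fix integers $r,a\ge1$ and the parameters given by
Proposition~\ref{meet}. Split the cells that do not meet $B(0,a)$ into
finitely many families with mutual distances larger than $2L$. Let
$x\in\Phi\cap B(0,a)$ belong to a one-ended tree, with ancestral steps at
most $r$. Its ancestral line meets infinitely many active cells of one of
these families. By Lemma~\ref{bounded}, it is therefore enough to fix one
family $\mathcal Q$, and to show that $\tau(x)=\tau(F(x))$ almost surely
for each $x\in\Phi\cap B(0,a)$ whose ancestral line meets infinitely many
active cells $Q_1,Q_2,\ldots$ of $\mathcal Q$.

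By Lemma~\ref{contract}, the set of such points $x$ and their sequences
$(Q_i)$ are $\mathcal G$-measurable. Condition on $\mathcal G$ and fix
$x$. Then
\[
X=\tau(\Phi,x)\quad\text{and}\quad Y=\tau(\Phi,F_\Phi(x))
\]
are functions of the independent variables $\xi=(\xi_Q)$. Let $\xi^i$ be
obtained by replacing $\xi_{Q_i}$ by an independent copy, and let
$\Phi^i$ be the resulting configuration. It has the same conditional law
as $\Phi$, so it is almost surely regular. Let $E_i$ be the event that
the old content of $Q_i$ is a single point and that the new content
stretches the line of $x$. By Lemma~\ref{twin}, $E_i$ has conditional
probability at least $c_0^2$. The key identity is
\begin{equation}\label{key}
X(\xi)=Y(\xi^i)\qquad\text{almost surely on }E_i.
\end{equation}

To prove it, let $W$ be the set of points whose ancestral line meets
$Q_i$, in $\Phi$ or in $\Phi^i$. This set is finite, because the tree is
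one-ended. By Lemma~\ref{contract}, a point outside $W$ has the same
ancestral line in both configurations. The foil of $x$ in $\Phi$ is
infinite, so it contains a point $y\notin W$.

The sets $L_n(y)$ in the two configurations differ only inside $W$, and
their cardinalities tend to infinity. A local function takes the same
value in both configurations at all but finitely many points. Hence
\eqref{recover} gives $\tau(\Phi,y)=\tau(\Phi^i,y)$.

The lines of $x$ and $y$ merge above $Q_i$. In $\Phi$ they do so after
the same number of steps. In $\Phi^i$ the line of $x$ needs one more
step, so that $F_{\Phi^i}(x)$ lies in the foil of $y$. Therefore
\[
\tau(\Phi,x)=\tau(\Phi,y)=\tau(\Phi^i,y)=\tau(\Phi^i,F_{\Phi^i}(x)),
\]
which is \eqref{key}.

Let $C=\{X(\xi)\ne Y(\xi)\}$. By \eqref{key},
\[
\p[C\cap E_i\mid\mathcal G]\le\p[Y(\xi)\ne Y(\xi^i)\mid\mathcal G].
\]
Approximate $Y$ and $\ind_C$ in $L^1$ by functions of finitely many of
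the variables $\xi_Q$. This shows that the right-hand side tends to $0$,
and that the left-hand side is at least
$c_0^2\,\p[C\mid\mathcal G]-o(1)$. So $\p[C\mid\mathcal G]=0$.
\end{proof}

\section{Statistical Properties of the Foils}
\label{sec:stat}

Let $P_n$ be the law, under $\fp$, of the point process seen from
$F^n(0)$. By mass transport, $P_n$ has density $d_n(0)$ with respect to
$\fp$. On components of Class $\mathcal I/\mathcal I$ this density tends
to $0$ almost surely, so the corresponding part of $P_n$ becomes singular
to $\fp$. Nevertheless, $P_n$ is asymptotically invariant.

\begin{cor}\label{ratio}
For all $d\ge2$, consecutive foils have relative intensity one, in the
sense that, almost surely,
\[
\lim_{n\to\infty}\frac{l_{n+1}(x)}{l_n(F(x))}=1
\quad\text{for all }x\in\Phi.
\]
Moreover, $\|P_{n+1}-P_n\|_{\rm TV}\to0$.
\end{cor}

\begin{proof}
For a foil property $\tau$, mass transport and Theorem~\ref{main} give
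\[
\fe[\tau(0)d_1(0)]=\fe[\tau(F(0))]=\fe[\tau(0)].
\]
Thus $\fe[d_1\mid\mathcal T]=1$. The ratio in the statement equals
$A_nd_1(F(x))$, so the first claim follows from Lemma~\ref{average}.

For integrable $f$, let $S_nf(x)=\sum_{y\in D_n(x)}f(y)$. Sending the
mass $|A_nf(y)|$ from each $y$ to $F^n(y)$ gives
\begin{equation}\label{lin}
\fe|S_nf|=\fe|A_nf|\longrightarrow\fe\big|\fe[f\mid\mathcal T]\big|.
\end{equation}
Take $f=d_1-1$, for which $S_nf=d_{n+1}-d_n$.
\end{proof}

\begin{cor}
Let $d=2$ and let $B$ be an event with $\fp[B]>0$. The law of the point
process seen from $F^n(0)$ under $\fp[\,\cdot\mid B]$ is at total
variation distance $o(1)$ from $P_n$.
\end{cor}

\begin{proof}
The difference of the two laws has density $S_nf$, where
$f=\ind_B/\fp[B]-1$. Use \eqref{lin} and Corollary~\ref{plane}.
\end{proof}

\section{Component Properties}
\label{sec:comp}

\subsection{Statement}

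Let $G$ be an infinite, connected, locally finite graph with i.i.d.\ edge
labels, uniform on $[0,1]$. An edge is \emph{$t$-open} if its label is at
most $t$. The \emph{invasion tree} of a vertex is grown from it by
repeatedly adding the edge of least label with exactly one endpoint in
the current tree. The wired minimal spanning forest is the union of all
invasion trees \cite{LPS}.

\begin{thm}\label{counter}
For each $k\ge2$, there is an ergodic unimodular random graph with
degrees at most $10$ and with $p_c<1$ whose wired minimal spanning forest
almost surely consists of exactly $k$ trees. These trees are one-ended,
and they can be numbered in a way that is measurable and invariant under
isomorphisms.
\end{thm}

\subsection{Construction}

For all large even $N$ there is an $8$-regular graph on $N$ vertices in
which every set $S$ of at most $N/2$ vertices has at least $|S|$ boundary
edges \cite{Bo}. Fix a large $n_0$ and, for $n\ge n_0$, such a graph
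$H_n$ on $2^{n+1}$ vertices. Let $K$ be a large integer, chosen below.

Consider the canopy tree with levels $n_0,n_0+1,\ldots$ In this tree each
vertex has one parent, and each vertex above level $n_0$ has four
children. A \emph{layer} is built from it as follows. Each vertex of
level $n$ is replaced by a copy of $H_n$, called a \emph{hub}. Each hub
of level $n$ is joined to its parent hub by $2^n$ disjoint paths, called
\emph{wires}, of length
\[
\ell_n=K\big(n+\lceil\sqrt n\,\rceil\big).
\]
The wires start at distinct vertices, and each of the $2^{n+2}$ vertices
of the parent hub receives one wire. The same pattern is used at all hubs
of a given level.

Take $k$ layers over the same canopy tree. Hubs of level $n_0$ are called
\emph{bottom} hubs. Above each leaf, join the bottom hubs of layers $i$
and $i+1$ by a path of length two, for $1\le i<k$. Attach a pendant path
of length $i$ to each bottom hub of layer $i$. Use distinct hub vertices
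for these attachments. The resulting graph $G$ is connected and has
degrees at most $10$.

The layers can be read from the unmarked graph. The hubs are the
connected sets of vertices of degree at least $8$. The links between
layers are the paths joining two hubs of the same size. The pendant paths
give the numbers of the layers.

Fix a ray $(v_n)_{n\ge n_0}$ of the canopy tree, with $v_n$ of level $n$.
The $k$ hubs over $v_n$ are the \emph{spine hubs} of level $n$. Let $G_n$
be the finite graph made of these hubs and of everything below them. The
number of vertices of $G_N$ in hubs and wires of level $n$ is at most
$C4^{N-n}2^n\ell_n$, while $|G_N|\ge4^{N-n_0}$. So the level of a uniform
vertex of $G_N$ is tight, and $G_N$ converges locally to $G$ with a
random root. This random rooted graph is unimodular, as a local limit of
finite graphs. It is ergodic, as its underlying graph is deterministic.

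\subsection{Percolation Estimates}

Put
\[
p_*=2^{-1/K},\qquad t_n=p_*^{\,1-4/\sqrt n}\quad(n>16),
\]
so that $t_n$ decreases to $p_*$. The expected number of $t_n$-open wires
from a given hub of level $m$ to its parent is
\begin{equation}\label{wires}
2^mt_n^{\ell_m}
=2^{\,4(m+\lceil\sqrt m\rceil)/\sqrt n-\lceil\sqrt m\rceil}\quad
\begin{cases}
\ \ge2^{2\sqrt n}&\text{if }m=n,\\
\ \le2^{-\sqrt m/2}&\text{if }m\le n/256.
\end{cases}
\end{equation}
So a threshold that lets a path climb from level $n$ is too low to let it
go down to the bottom, where the layers meet.

The \emph{core} of a hub is the cluster of its own $p_*$-open edges that
contains more than half of its vertices, if there is one. A given vertex
is outside the core with probability at most
$\sum_{s\ge1}(8e)^s(1-p_*)^s$. This follows from the expansion property,
by counting the connected sets of size $s$ that contain the vertex.
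Choose $K$ so that this sum is at most $1/100$ and $1-p_*\le1/1000$.

If fewer than $|H_n|/32$ edges of a hub are $p_*$-closed, expansion shows
that the core exists and misses at most $|H_n|/32$ vertices. This
condition fails with probability at most $e^{-c2^n}$. When it holds for a
hub of level $n$ and for its parent, at least $2^{n-1}$ wires join the
two cores.

Let $B_n$ be the event that, for all $m\ge n$ and in all layers, the
cores of the spine hubs of levels $m$ and $m+1$ are joined by a
$t_m$-open wire. On $B_n$, these cores all belong to infinite $t_n$-open
clusters. By \eqref{wires}, for large $n$,
\begin{equation}\label{up}
\p[B_n^c]\le
k\sum_{m\ge n}\big(2e^{-c2^m}+\exp(-2^{2\sqrt m-1})\big)\le n^{-2}.
\end{equation}

Let $C_m$ be the event that a $t_{\lfloor m/2\rfloor}$-open path in $G_m$
joins a spine hub of level $m$ to a bottom hub. On this event, some
descending path of the canopy tree from $v_m$ to a leaf has an open wire
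over each of its edges. By \eqref{wires} and independence, for large $m$,
\begin{equation}\label{down}
\p[C_m]\le4^m\prod_{n_0\le j\le m/600}k\,2^{-\sqrt j/2}\le e^{-cm^{3/2}}.
\end{equation}

Finally, the expected number of $p_*$-open wires between the spine hubs
of levels $m$ and $m+1$ is $k2^{-\lceil\sqrt m\rceil}$, which is summable.
So there is no infinite $p_*$-open cluster. With \eqref{up}, this gives
$p_c=p_*$. By Lemma~\ref{oneend}, all trees of the forest are one-ended.
In particular, the ancestral line of a vertex lies in its invasion tree.
The edges of this line are invaded in their order along the line.

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem~\ref{counter}]
Two observations on the invasion from a vertex $x$ are used. First, once
it contains a vertex of an infinite $t$-open cluster, it adds only
$t$-open edges. Second, when it enters a hub for the first time, the
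labels inside this hub have not been examined. Given the past, including
the labels inside all hubs entered before, the entry vertex is in the
core with probability at least $99/100$.

\emph{Each ancestral line ends in one layer.}
Let $x\in G_n$ and $m\ge2n+2$. Before the invasion from $x$ reaches a
spine hub of level $m$, it enters a new spine hub of each level $j$ with
$\lfloor m/2\rfloor\le j<m$. One of these entries is in a core, except on
an event of probability at most $100^{-m/2}$. Suppose that this is so and
that $B_{\lfloor m/2\rfloor}$ holds. Then the line of $x$ is
$t_{\lfloor m/2\rfloor}$-open after its first visit to spine level $m$.
If it goes on to visit a bottom hub before spine level $m+1$, then $C_m$
occurs.

By \eqref{up}, \eqref{down} and the Borel--Cantelli lemma, the line
visits bottom hubs only finitely often. Since the layers are joined only
at the bottom, the line eventually stays in one layer, say $i(x)$. The
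lines of a one-ended tree merge, so $i(x)$ is constant on each tree. It
is invariant under isomorphisms, since the layers can be read from the
graph.

\emph{Each layer is used.}
On $B_n$, choose a vertex $x$ in the core of the spine hub of level $n$
in layer $i$, as a function of the labels inside this hub. The whole line
of $x$ is $t_n$-open, and $t_n\le t_{\lfloor m/2\rfloor}$ for
$n\le m\le2n+1$. For larger $m$, the preceding argument applies. Hence
the line of $x$ never visits a bottom hub, except with probability at
most
\[
\p[B_n^c]+\sum_{m\ge n}\p[C_m]
+\sum_{m\ge2n+2}\big(100^{-m/2}+\p[B^c_{\lfloor m/2\rfloor}]\big).
\]
This tends to $0$ as $n\to\infty$. So, almost surely, some vertex $x$ has
$i(x)=i$.

\emph{Each layer carries only one tree.}
Fix $x$ and $i$. Say that $x$ \emph{misses} level $j$ if its invasion
enters the spine hub of level $j$ in layer $i$, and first does so outside
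the core. Any $s$ given large levels are all missed with probability at
most $100^{-s}$. Hence the probability that at least $N/3$ of the levels
in $(N,2N]$ are missed is at most $2^N100^{-N/3}$, which is summable.

Let $i(x)=i(y)=i$. Both invasions enter all sufficiently high spine hubs
of layer $i$. By the last bound, there is almost surely such a hub that
both enter in the core. As there is no infinite $p_*$-open cluster, an
invasion adds infinitely many edges with labels above $p_*$. So it
exhausts each $p_*$-open cluster that it touches. The two invasion trees
thus contain the same core, and $x$ and $y$ are in the same tree.

The map $i(\cdot)$ is therefore an invariant bijection from the set of
trees to $\{1,\ldots,k\}$.
\end{proof}

\begin{rem}
The example has i.i.d.\ labels, bounded degrees and no infinite critical
cluster. A proof of indistinguishability on $\Z^d$, or of the dichotomy
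for the number of trees, must therefore use more than these facts and the
mass transport principle.
\end{rem}

\section{Appendix}

\subsection{Mass Transport}

For every measurable and translation invariant $w(\phi,x,y)\ge0$,
\[
\fe\sum_{y\in\Phi}w(\Phi,0,y)=\fe\sum_{y\in\Phi}w(\Phi,y,0).
\]
The following consequence of the analogous principle for graphs is proved
in \cite{LPS} in the transitive case, and in \cite[Section~7]{AL} in
general.

\begin{lem}\label{oneend}
Consider an infinite ergodic unimodular random graph with finite expected
degree. If critical Bernoulli bond percolation on it has no infinite
cluster, then all trees of its wired minimal spanning forest are almost
surely one-ended.
\end{lem}

\subsection{Percolation}

The \emph{$s$-clusters} of a discrete set are the components of the graph
joining its points at distance less than $s$. Let $r_c\in(0,\infty)$ be
the critical value of $s$ for $\Phi$. For the next lemma, see
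\cite[Chapter~10]{Pe} and \cite{PP}.

\begin{lem}\label{perc}
Let $d\ge2$.
\begin{enumerate}
\item If $s<r_c$, the probability that an $s$-cluster of $\Phi$ meets
both a fixed ball and the complement of $B(0,L)$ decays exponentially
in $L$.
\item If $s>r_c$ and $0<\alpha<1$, the probability that
$\Phi\cap[0,L]^d$ has two $s$-clusters of diameter at least $\alpha L$
decays exponentially in $L$.
\end{enumerate}
\end{lem}

\begin{lem}\label{peierls}
For all $d$ and $b$ there is an $\varepsilon>0$ with the following
property. Let sites of $\Z^d$ be declared bad, each with probability at
most $\varepsilon$, independently for sets of sites at
$\ell^\infty$-distance larger than $b$. Then the probability that a given
site starts a self-avoiding path of $n$ bad sites, with steps of
$\ell^\infty$-length one, decays exponentially in $n$.
\end{lem}

\begin{proof}
There are at most $3^{dn}$ such paths. Each contains at least
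$n/(2b+1)^d$ sites at mutual distances larger than $b$.
\end{proof}

\end{document}
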